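\documentclass[11pt, reqno]{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[2]{\Vert{#1}\Vert_{#2}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Compressible Hall MHD]{On the global existence and the weak stability of solutions to the compressible Hall magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the barotropic compressible Hall magnetohydrodynamic equations with constant viscosities and constant resistivity. The Hall term of this system contains the factor $1/\rho$, which we do not truncate. We prove that every finite-energy initial datum on the torus $\T^d$, $d=2,3$, generates a global weak solution when the pressure is $a\rho^{\gamma}-a_*\rho^{-k}$ with $\gamma>d/2$ and $k>d$. In the same range, weak solutions are sequentially stable, also under strongly convergent external stresses. We then show that this stability fails for every $k<2$ and for every pure power law $a\rho^\gamma$: a thin layer of low density disappears in the limit but still blocks the electric current. Thus $k=2$ is the threshold for weak stability with two space variables. Global existence for the pure power law is not settled here.
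\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%
This paper is concerned with the compressible Hall magnetohydrodynamic equations (compressible Hall MHD):
\begin{subequations}\label{CH}
\begin{align}
&\partial_t\rho+\dv(\rho u)=0, \label{CH a}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\cL u+J\times B+\dv F, \label{CH b}\\
&\partial_t B-\eta\Delta B=\nabla\times\Big(u\times B-h\,\frac{J\times B}{\rho}\Big),\qquad J=\nabla\times B,\quad \dv B=0. \label{CH c}
\end{align}
\end{subequations}
The unknowns are the density $\rho$, the velocity $u$ and the magnetic field $B$. The viscous operator is $\cL u=\mu\Delta u+(\mu+\lambda)\nabla\dv u$ with constants $\mu>0$ and $2\mu+3\lambda\geq0$. The resistivity $\eta$ and the Hall coefficient $h$ are positive constants. The matrix $F$ is a given external stress, which is zero in our existence theorem. The space variable lies in $\T^d=(\mathbb{R}/2\pi\mathbb{Z})^d$, $d=2,3$. The fields $u$ and $B$ always have three components, and $\partial_3=0$ when $d=2$.

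The Hall term goes back to \cite{Lighthill}. It expresses that the magnetic field is carried by the electrons, whose velocity is $u-hJ/\rho$; see \cite{ADFL} for a derivation from two-fluid and kinetic models. When the density is constant, global weak solutions are constructed in \cite{ADFL, CDL}. When $B=0$ and $p=a\rho^\gamma$, they are given by the theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>d/2$; see \cite{Liu Zhang} for a recent three dimensional result with $\gamma>9/8$. The Lions--Feireisl theory is extended to the case $h=0$ in \cite{Ducomet Feireisl, Hu Wang}. For the full system \eqref{CH}, there are local strong solutions and global solutions near a constant state \cite{Fan, Gao Yao}, and global solutions with one space variable \cite{Tao}. We are not aware of a global existence theorem for \eqref{CH} with large data in two or three dimensions. The obstacle is the factor $1/\rho$: the Hall term drops out of the energy balance, and the usual energy gives no lower bound on the density.

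We have two aims: (i) to construct global weak solutions with large data when the pressure has a cold component; (ii) to determine whether such a component is needed for compactness. Accordingly, we take
\begin{equation}\label{pressure}
p(\rho)=a\rho^{\gamma}-a_*\rho^{-k},\qquad P(\rho)=\frac{a}{\gamma-1}\rho^\gamma+\frac{a_*}{k+1}\rho^{-k},
\end{equation}
where $a>0$, $a_*\geq0$, $\gamma>1$ and $k>0$. Then $p$ is increasing and $\rho P'-P=p$. Cold pressures of this kind are used by Bresch and Desjardins \cite{Bresch Desjardins} for fluids with degenerate viscosities, and by Sart \cite{Sart} for the corresponding MHD system without the Hall term.

%%%%%%%%%%%
\subsection{Global weak solutions}
%%%%%%%%%%%
The energy and the dissipation are
\[
\cE=\int_{\T^d}\Big(\frac12\rho|u|^2+P(\rho)+\frac12|B|^2\Big)dx,\qquad
\cD=\int_{\T^d}\Big(\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2+\eta|\nabla B|^2\Big)dx.
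\]
Let $e=2\gamma/(\gamma+1)$, and let $C_w$ denote weak continuity in time. We call $(\rho,u,B)$ a \emph{weak solution} on $[0,T]$ if the following conditions hold.
\begin{enumerate}
\item $\rho\in C_w([0,T];L^\gamma)$, $\rho u\in C_w([0,T];L^e)$, $B\in C_w([0,T];L^2)$, $u,B\in L^2(0,T;H^1)$, and $\cE\in L^\infty(0,T)$.
\item $\rho>0$ almost everywhere, $J\times B/\rho\in L^1((0,T)\times\T^d)$, and \eqref{CH} holds in distributions.
\item For every $\beta\in C^1([0,\infty))$ which is constant near infinity,
\begin{equation}\label{renormalized}
\partial_t\beta(\rho)+\dv(\beta(\rho)u)+(\rho\beta'(\rho)-\beta(\rho))\dv u=0.
\end{equation}
\end{enumerate}

\begin{theorem}\label{Theorem 1.1}\upshape
Let $d\in\{2,3\}$, $\gamma>d/2$, $a_*>0$, $k>d$ and $F=0$. Suppose that $\rho_0>0$ almost everywhere, $\dv B_0=0$, and
\[
\cE_0=\int_{\T^d}\Big(\frac{|m_0|^2}{2\rho_0}+P(\rho_0)+\frac12|B_0|^2\Big)dx<\infty.
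\]
Then there is a triple $(\rho,u,B)$ which is a weak solution of \eqref{CH} on $[0,T]$ for every $T>0$, takes the data $(\rho,\rho u,B)(0)=(\rho_0,m_0,B_0)$, and satisfies
\begin{equation}\label{energy inequality}
\cE(t)+\int_0^t\cD(\tau)\,d\tau\leq\cE_0\quad\text{for almost every } t>0.
\end{equation}
Moreover, $\rho^{\gamma+\theta}+\rho^{-k-\theta}\in L^1((0,T)\times\T^d)$ for some $\theta>0$ and every $T>0$.
\end{theorem}

\begin{remark}\upshape
\noindent
\begin{enumerate}
\item Neither the data nor $h$ has to be small, and the essential infimum of $\rho_0$ may be zero.
\item The proof follows the scheme of \cite{Lions, FNP}. It needs two further estimates: the bound \eqref{B over rho} of $B/\rho$ in a space better than $L^2$, which is where $k>d$ is used, and the bound \eqref{pressure estimate}, which excludes concentration of the pressure at both ends of the density range.
\end{enumerate}
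\end{remark}

%%%%%%%%%%%
\subsection{Weak stability and the role of the cold pressure}
%%%%%%%%%%%
The compactness argument behind Theorem \ref{Theorem 1.1} applies to arbitrary weak solutions.

\begin{theorem}\label{Theorem 1.2}\upshape
Let $d\in\{2,3\}$, $\gamma>d/2$, $a_*>0$ and $k>d$. Let $(\rho_n,u_n,B_n)$ be weak solutions of \eqref{CH} on $[0,T]$ with stresses $F_n$. Suppose that
\begin{equation}\label{stability assumptions}
\begin{gathered}
\sup_n\Big(\norm{\cE_n}{L^\infty(0,T)}+\int_0^T\cD_n\,dt\Big)<\infty,\qquad \rho_n(0)\to\rho_0\ \text{ in } L^1(\T^d),\\
F_n\to F\ \text{ in } L^q((0,T)\times\T^d)\ \text{ for some } q>1.
\end{gathered}
\end{equation}
Then there are a subsequence and a weak solution $(\rho,u,B)$ with stress $F$ such that $\rho_n\to\rho$ in $L^1((0,T)\times\T^d)$, $(u_n,B_n)\rightharpoonup(u,B)$ in $L^2(0,T;H^1)$, and
\[
(\rho_n,\rho_nu_n,B_n)\to(\rho,\rho u,B)\quad\text{in } C_w([0,T];L^\gamma\times L^e\times L^2).
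\]
\end{theorem}

One may ask whether the cold pressure is only a technical device. The next result shows that Theorem \ref{Theorem 1.2} is false without it, even for smooth solutions whose limit has constant density.

\begin{theorem}\label{Theorem 1.3}\upshape
Let $d\in\{2,3\}$, $\gamma>1$ and $T>0$. Assume that either $a_*=0$, or $a_*>0$ and $k<2$. There are smooth solutions $(\rho_n,0,B_n)$ of \eqref{CH} on $[0,T]$ with smooth stresses $F_n$ such that:
\begin{enumerate}
\item \eqref{stability assumptions} holds, $B_n(0)$ does not depend on $n$, and $\cE_n(t)+\int_0^t\cD_n\,d\tau=\cE_n(0)$;
\item $\rho_n$ does not depend on $t$, $0<\rho_n\leq1$, and $\rho_n\to1$, $P(\rho_n)\to P(1)$ in $L^1(\T^d)$;
\item $|B_n|\leq3$ and $B_n\to B$ in $C([0,T];L^2)$;
\item the limit $(1,0,B)$ does not satisfy the induction equation \eqref{CH c}.
\end{enumerate}
If $a_*=0$, then $F_n$ converges in $L^q$ for every $q<\infty$.
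\end{theorem}

\begin{remark}\upshape
\noindent
\begin{enumerate}
\item When $d=2$, weak stability in the sense of Theorem \ref{Theorem 1.2} holds for $k>2$ and fails for $k<2$.
\item In Theorem \ref{Theorem 1.3}, a stress keeps the fluid at rest. No source is added to the induction equation, which is the equation lost in the limit. We do not give an example with $F_n=0$.
\item The example uses the Burgers equation for a magnetic field transverse to a density gradient, which is well known in plasma physics \cite{KMC, VCO}. The effect of the layer is analogous to Taylor dispersion \cite{Taylor}, with $1/\rho$ as a stream function. The exponent $2$ reflects the familiar role of the $L^2$ norm of the stream function in enhanced diffusion \cite{Avellaneda Majda}.
\item Our results do not decide global existence for $a_*=0$ or for $k\leq d$. They also leave weak stability open for $2\leq k\leq d$.
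\end{enumerate}
\end{remark}

%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%
The letter $C$ stands for constants which are independent of the approximation parameters. We write $Q_T=(0,T)\times\T^d$, $L^s_TX=L^s(0,T;X)$, and
\[
\int=\int_{\T^d}dx,\qquad \iint=\int_0^T\!\!\int_{\T^d}dx\,dt,\qquad \langle f\rangle=(2\pi)^{-d}\int f,\qquad \nu=2\mu+\lambda>0.
\]
A bar over an expression denotes its weak limit along a subsequence. We set
\[
\cA f=\nabla\Delta^{-1}(f-\langle f\rangle),\qquad \cR_{ij}=\partial_i\cA_j.
\]
For a scalar $f$, $\cR f$ is the matrix $(\cR_{ij}f)$, and for a vector $v$, $(\cR v)_i=\sum_j\cR_{ij}v_j$. The operator $\cA$ is bounded from $L^s$ to $W^{1,s}$ for $1<s<\infty$.

In this section and the next one, $\gamma>d/2$. Then $2d/(d+2)<e<\gamma$, so that $L^e$ is compactly embedded in $H^{-1}$. We fix $r$ with
\begin{equation}\label{r}
2<r<\frac{2d}{d-2},\qquad \frac1e+\frac1r<1,
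\end{equation}
where the upper bound is $\infty$ if $d=2$. We also fix a smooth, concave and nondecreasing function $\mathcal{T}$ with $\mathcal{T}(z)=z$ for $z\leq1$ and $\mathcal{T}(z)=2$ for $z\geq3$. For $L\geq1$, let $T_L(z)=L\mathcal{T}(z/L)$. This function is $1$-Lipschitz, and $0\leq zT_L'(z)\leq T_L(z)\leq z$.

We use three standard facts from the Lions--Feireisl theory, in their periodic form.
\begin{enumerate}
\item[(F1)] \cite[Lemma 3.4]{FNP}: let $f_n\rightharpoonup f$ in $L^{s_1}$ and $g_n\rightharpoonup g$ in $L^{s_2}$, where $1<s_1,s_2<\infty$ and $1/s=1/s_1+1/s_2<1$. Then
\[
f_n\cR_{ij}g_n-g_n\cR_{ij}f_n\rightharpoonup f\cR_{ij}g-g\cR_{ij}f\quad\text{in } L^s.
\]
\item[(F2)] \cite[Proposition 4.3]{Feireisl}: if $0\leq\rho\in L^\infty_TL^\gamma$ and $u\in L^2_TH^1$ satisfy \eqref{CH a} and \eqref{renormalized}, then $\rho\in C([0,T];L^1)$.
\item[(F3)] \cite[Proposition 6.3]{Feireisl}: let $(\rho_n,u_n)$ be as in (F2), with $\rho_n\to\rho$ weakly-$*$ in $L^\infty_TL^\gamma$ and $u_n\rightharpoonup u$ in $L^2_TH^1$. If
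\[
\sup_{L\geq1}\limsup_{n\to\infty}\norm{T_L(\rho_n)-T_L(\rho)}{L^s(Q_T)}<\infty\quad\text{for some } s>2,
\]
then $(\rho,u)$ satisfies \eqref{renormalized}.
\end{enumerate}

We next record the identity on which both the pressure estimate and the effective viscous flux argument of \cite{Lions} are based.

\begin{lemma}\label{Lemma 2.1}\upshape
Let $m\in L^\infty_TL^e$, $u\in L^2_TH^1$, $\Pi\in L^1(Q_T)$, $G\in L^q(Q_T)$ with $q>1$, $f\in L^\infty(Q_T)$ and $g\in L^2(Q_T)$ satisfy
\[
\partial_tm+\dv(m\otimes u)+\nabla\Pi=\cL u+\dv G,\qquad \partial_tf+\dv(fu)+g=0.
\]
Then, for $\psi\in C_c^\infty(0,T)$,
\begin{equation}\label{flux identity}
\begin{split}
\iint\psi(\Pi-\nu\dv u)(f-\langle f\rangle)
&=-\iint\psi'\,m\cdot\cA f+\iint\psi\,m\cdot\cA g+\iint\psi\,G:\cR f\\
&\quad+\iint\psi\,u\cdot\big(f\,\cR m-(\cR f)m\big)\\
&=\text{(I)}+\text{(II)}+\text{(III)}+\text{(IV)}.
\end{split}
\end{equation}
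Moreover, there is $M=M(d,\gamma,q)\in(2,\infty)$ such that the right-hand side is bounded in absolute value by
\begin{equation}\label{flux bound}
C\big(\norm{\psi}{L^\infty}+\norm{\psi'}{L^1}\big)\Big(\norm{f}{L^\infty_TL^M}+\norm{g}{L^2_TL^{2M/(M+2)}}\Big),
\end{equation}
where $C$ depends on $m$, $u$ and $G$ only through bounds for the norms above.
\end{lemma}

\begin{proof}
Choose $M>d$ so large that
\[
\frac1q+\frac1M\leq1,\qquad \frac1e+\frac1r+\frac1M\leq1,\qquad W^{1,2M/(M+2)}\subset L^r.
\]
This is possible by \eqref{r}. At each time, the spatial integrals in (I)--(IV) are then bounded by constant multiples of
\[
\norm{m}{L^1}\norm{f}{L^M},\quad \norm{m}{L^e}\norm{g}{L^{2M/(M+2)}},\quad \norm{G}{L^q}\norm{f}{L^M},\quad \norm{u}{L^r}\norm{m}{L^e}\norm{f}{L^M}.
\]
This gives \eqref{flux bound}.

Let $f^\varepsilon$ be a space-time mollification of $f$. We test the equation of $m$ with $\psi\cA f^\varepsilon$. Since this field is a gradient, the viscous term equals $-\nu\iint\psi\,\dv u\,(f^\varepsilon-\langle f^\varepsilon\rangle)$. On the support of $\psi$ we have
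\[
\partial_t\cA f^\varepsilon=-\cR(fu)^\varepsilon-\cA g^\varepsilon.
\]
The functions $f^\varepsilon$ are uniformly bounded and converge to $f$ almost everywhere. Also, $(fu)^\varepsilon\to fu$ and $\cA g^\varepsilon\to\cA g$ in $L^2_tL^r_x$ on the support of $\psi$. We can therefore let $\varepsilon\to0$ in every term. Since $\int m\cdot\cR(fu)=\int fu\cdot\cR m$, we obtain \eqref{flux identity}.
\end{proof}

The last lemma of this section will control the Hall term.

\begin{lemma}\label{Lemma 2.2}\upshape
Let $k>d$ and $s=\frac{2k(d+2)}{d(k+2)}$. Then $s>2$ and
\[
\norm{\sigma B}{L^s(Q_T)}\leq C\norm{\sigma}{L^\infty_TL^k}\norm{B}{L^\infty_TL^2}^{1-2/s}\norm{B}{L^2_TH^1}^{2/s}.
\]
\end{lemma}

\begin{proof}
The inequality $s>2$ is equivalent to $k>d$. Define $\ell$ by $1/\ell=1/s-1/k$. The definition of $s$ gives $d(1/2-1/\ell)=2/s<1$. By the H\"older and Gagliardo--Nirenberg inequalities,
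\[
\norm{\sigma B}{L^s}^s\leq\norm{\sigma}{L^k}^s\norm{B}{L^\ell}^s\leq C\norm{\sigma}{L^k}^s\norm{B}{L^2}^{s-2}\norm{B}{H^1}^2.
\]
It remains to integrate in time.
\end{proof}

%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem 1.1} and Theorem \ref{Theorem 1.2}}
%%%%%%%%%%%
Throughout this section $a_*>0$ and $k>d$. Fix $\Gamma>\max(4,\gamma)$. For $0\leq\delta\leq1/4$, we define
\begin{align*}
p_\delta(\rho)&=a\rho^\gamma+\delta\rho^\Gamma-a_*(\rho+\delta)^{-k},\\
P_\delta(\rho)&=\frac{a\rho^\gamma}{\gamma-1}+\frac{\delta\rho^\Gamma}{\Gamma-1}+K_\delta(\rho),\qquad K_\delta(\rho)=a_*\int_1^\infty(y\rho+\delta)^{-k}\,\frac{dy}{y^2}.
\end{align*}
An integration by parts in $y$ gives $\rho K_\delta'-K_\delta=-a_*(\rho+\delta)^{-k}$, and hence $\rho P_\delta'-P_\delta=p_\delta$. Since $y\rho\leq y\rho+\delta\leq y(\rho+\delta)$,
\begin{equation}\label{K bounds}
\frac{a_*}{k+1}(\rho+\delta)^{-k}\leq K_\delta(\rho)\leq\frac{a_*}{k+1}\rho^{-k}.
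\end{equation}
Let $S_N$ be the Fourier projection onto the frequencies $|\xi|\leq N$, with $S_\infty$ the identity. We consider
\begin{subequations}\label{AP}
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{AP a}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p_\delta(\rho)=\cL u+J\times B+\dv F,\label{AP b}\\
&\partial_tB-\eta\Delta B=S_N\nabla\times\Big(u\times B-h\,\frac{J\times B}{\rho+\delta}\Big),\qquad B=S_NB,\quad\dv B=0.\label{AP c}
\end{align}
\end{subequations}
Weak solutions of \eqref{AP} are defined as before, with $P_\delta$ in the energy and $\rho+\delta$ in the denominator. If $\delta>0$, we only require $\rho\geq0$. The case $(\delta,N)=(0,\infty)$ is \eqref{CH}.

%%%%%%%%%%%
\subsection{Proof of Theorem \ref{Theorem 1.2}}
%%%%%%%%%%%
Theorem \ref{Theorem 1.2} is the case $(\delta_n,N_n)=(0,\infty)$ of the following proposition.

\begin{proposition}\label{prop1}\upshape
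Let $\delta_n\to0$ and $N_n\to\infty$, where the values $\delta_n=0$ and $N_n=\infty$ are allowed. Let $(\rho_n,u_n,B_n)$ be weak solutions of \eqref{AP} with parameters $(\delta_n,N_n)$ and stresses $F_n$ which satisfy \eqref{stability assumptions}. Then the conclusion of Theorem \ref{Theorem 1.2} holds. In addition, $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1(Q_T)$, and $\rho^{\gamma+\theta}+\rho^{-k-\theta}\in L^1(Q_T)$ for some $\theta=\theta(d,\gamma,k,q)>0$.
\end{proposition}

\begin{proof}
We may assume $q\leq4/3$, and we pass to subsequences without relabeling. Let
\[
m_n=\rho_nu_n,\qquad \sigma_n=(\rho_n+\delta_n)^{-1},\qquad p_n=p_{\delta_n}(\rho_n),\qquad G_n=B_n\otimes B_n-\tfrac12|B_n|^2I+F_n,
\]
so that $J_n\times B_n+\dv F_n=\dv G_n$.

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{Uniform bounds.} By \eqref{stability assumptions}, \eqref{K bounds} and H\"older's inequality,
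\begin{equation}\label{basic bounds}
\norm{\rho_n}{L^\infty_TL^\gamma}+\norm{\sigma_n}{L^\infty_TL^k}+\norm{p_n}{L^\infty_TL^1}+\norm{m_n}{L^\infty_TL^e}+\norm{B_n}{L^\infty_TL^2\cap L^2_TH^1}\leq C.
\end{equation}
Jensen's inequality gives $(\langle\rho_n\rangle+\delta_n)^{-k}\leq\langle\sigma_n^k\rangle\leq C$. Thus the total mass is bounded below by a positive constant for large $n$. From
\[
|\langle u_n\rangle|\int\rho_n\leq\norm{m_n}{L^1}+C\norm{\rho_n}{L^e}\norm{u_n-\langle u_n\rangle}{L^r}\leq C\big(1+\norm{\nabla u_n}{L^2}\big),
\]
we see that $u_n$ is bounded in $L^2_TH^1$. Finally, Lemma \ref{Lemma 2.2} gives
\begin{equation}\label{B over rho}
\norm{\sigma_nB_n}{L^s(Q_T)}\leq C,\qquad s>2.
\end{equation}
In particular, $\sigma_nJ_n\times B_n$ is bounded in $L^{2s/(s+2)}(Q_T)$, and $2s/(s+2)>1$.

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{Weak limits.} By \eqref{AP} and these bounds, the time derivatives of $\rho_n$, $m_n$ and $B_n$ are bounded in $L^{s_0}_TH^{-4}$ for some $s_0>1$. The Arzel\`a--Ascoli theorem yields
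\begin{equation}\label{weak limits}
(\rho_n,m_n,B_n)\to(\rho,m,B)\ \text{ in } C_w([0,T];L^\gamma\times L^e\times L^2),\qquad (u_n,B_n)\rightharpoonup(u,B)\ \text{ in } L^2_TH^1.
\end{equation}
Consequently, $\rho_n$, $m_n$ and $B_n$ converge strongly in $L^2_TH^{-1}$. Pairing with $u_n$, we find $m=\rho u$ and $m_n\otimes u_n\to m\otimes u$ in distributions. By \eqref{r}, the last sequence is bounded in $L^{s_1}(Q_T)$ for some $s_1>1$, so it converges weakly in $L^1(Q_T)$.

Interpolation between $L^2_TH^{-1}$ and $L^2_TH^1$ gives $B_n\to B$ in $L^2(Q_T)$. Since $B_n$ is bounded in $L^{10/3}(Q_T)$ and $q\leq4/3$,
\begin{equation}\label{G limit}
G_n\to G=B\otimes B-\tfrac12|B|^2I+F\quad\text{in } L^q(Q_T).
\end{equation}

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{Higher integrability of the pressure.} Let $M$ be given by Lemma \ref{Lemma 2.1} and let $\theta=\min(\gamma,k)/M$. By \eqref{basic bounds}, the function $\Theta_n=1+\rho_n^\theta+\sigma_n^\theta$ is bounded in $L^\infty_TL^M$. For $L\geq1$ and $\delta_n<\varepsilon\leq1/2$, we set
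\[
\beta(z)=(T_L(z)+\varepsilon)^\theta-(T_L(z)+\varepsilon)^{-\theta}.
\]
This function is admissible in \eqref{renormalized}. Using $zT_L'\leq T_L$, we have
\[
|\beta(\rho_n)|+|\rho_n\beta'(\rho_n)|\leq C\Theta_n
\]
uniformly in $L$ and $\varepsilon$. We apply Lemma \ref{Lemma 2.1} with $f=\beta(\rho_n)$ and $g=(\rho_n\beta'(\rho_n)-\beta(\rho_n))\dv u_n$, and let $\psi$ increase to $1$ with $\norm{\psi'}{L^1}\leq2$. The terms $\iint p_n\langle f\rangle$ and $\iint\dv u_n\,(f-\langle f\rangle)$ are uniformly bounded. Hence \eqref{flux bound} implies
\[
\iint p_n\,\beta(\rho_n)\leq C.
\]
Where $\beta(\rho_n)\geq0$, we have $\rho_n\geq1/2$ and so $p_n\geq-2^ka_*$. Where $\beta(\rho_n)<0$, we have $\rho_n<1$ and so $p_n\leq a+1$. In both cases $p_n\beta(\rho_n)\geq-C\Theta_n$. We can thus use Fatou's lemma as $L\to\infty$ and $\varepsilon\downarrow\delta_n$ to get
\[
\iint p_n\big((\rho_n+\delta_n)^\theta-\sigma_n^\theta\big)\leq C.
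\]
Both factors are positive when $\rho_n$ is large, and both are negative when $\sigma_n$ is large. On the remaining set they are bounded. We conclude that
\begin{equation}\label{pressure estimate}
\iint\Big(\rho_n^{\gamma+\theta}+\delta_n\rho_n^{\Gamma+\theta}+\sigma_n^{k+\theta}\Big)\leq C.
\end{equation}

It follows that $\delta_n\rho_n^\Gamma\to0$ in $L^1(Q_T)$ and that $p(\rho_n+\delta_n)$ is equi-integrable. Moreover, $p_n-p(\rho_n+\delta_n)\to0$ in $L^1(Q_T)$. Let $Y=Y_{t,x}$ be the Young measure of $\rho_n$, which is also the Young measure of $\rho_n+\delta_n$. By \eqref{basic bounds}, it is a probability measure on $(0,\infty)$ for almost every $(t,x)$. The weak $L^1$ limits of $p_n$ and $p_nT_L(\rho_n)$ are therefore
\begin{equation}\label{Young}
\overline{p}=\int_0^\infty p(y)\,dY(y),\qquad \overline{pT_L}=\int_0^\infty p(y)T_L(y)\,dY(y).
\end{equation}
The limit of \eqref{AP b} is
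\begin{equation}\label{limit momentum}
\partial_tm+\dv(m\otimes u)+\nabla\overline{p}=\cL u+\dv G.
\end{equation}

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The effective viscous flux.} Fix $L$, and let
\[
f_n=T_L(\rho_n),\qquad g_n=(\rho_nT_L'(\rho_n)-T_L(\rho_n))\dv u_n.
\]
By \eqref{renormalized}, $f_n\to\overline{T_L}$ in $C_w([0,T];L^\ell)$ for every $1<\ell<\infty$, and $g_n\rightharpoonup\overline{g}$ in $L^2(Q_T)$. As above, we obtain
\begin{equation}\label{limit TL}
\partial_t\overline{T_L}+\dv(\overline{T_L}u)+\overline{g}=0.
\end{equation}
We write \eqref{flux identity} once for $(m_n,u_n,p_n,G_n,f_n,g_n)$, and once for \eqref{limit momentum} and \eqref{limit TL}. Each term on the right-hand side of the first identity converges to its counterpart in the second.

For (I), we use the uniform convergence of $\cA f_n$. For (II), we use that $m_n\to m$ in $L^2_TH^{-1}$ and $\cA g_n\rightharpoonup\cA\overline{g}$ in $L^2_TH^1$. For (III), we use \eqref{G limit}. For (IV), choose $2d/(d+2)<e_1<e$. By (F1),
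\[
f_n\cR m_n-(\cR f_n)m_n\rightharpoonup\overline{T_L}\,\cR m-(\cR\overline{T_L})m\quad\text{in } L^{e_1}
\]
for every $t$, with a bound uniform in $t$. This convergence is thus strong in $L^2_TH^{-1}$, and we can pair it with $u_n$.

On the left-hand side, $\langle f_n\rangle\to\langle\overline{T_L}\rangle$ uniformly in time. As $\psi$ is arbitrary, we arrive at
\begin{equation}\label{effective flux}
\int\big(\overline{pT_L}-\overline{p}\,\overline{T_L}\big)=\nu\int\big(\overline{T_L\dv u}-\overline{T_L}\dv u\big)\quad\text{for almost every } t.
\end{equation}
Since the cold part of $p$ is increasing,
\[
(p(y)-p(z))(T_L(y)-T_L(z))\geq a|T_L(y)-T_L(z)|^{\gamma+1}\qquad(y,z>0).
\]
By \eqref{Young}, this gives
\begin{equation}\label{covariance}
\overline{pT_L}-\overline{p}\,\overline{T_L}\geq\frac a2V_L\geq0,\qquad V_L=\int_0^\infty\!\!\int_0^\infty|T_L(y)-T_L(z)|^{\gamma+1}\,dY(y)\,dY(z).
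\end{equation}

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{Strong convergence of the density.} Since $\gamma+1>2$, H\"older's and Jensen's inequalities show that
\[
\iint\big(\overline{T_L\dv u}-\overline{T_L}\dv u\big)=\lim_{n\to\infty}\iint\big(T_L(\rho_n)-\overline{T_L}\big)\dv u_n\leq C\Big(\iint V_L\Big)^{\frac{1}{\gamma+1}}.
\]
Together with \eqref{effective flux} and \eqref{covariance}, this bounds $\iint V_L$ independently of $L$. By Fatou's lemma and Jensen's inequality,
\[
\iint\int_0^\infty|y-\rho|^{\gamma+1}\,dY(y)\leq\liminf_{L\to\infty}\iint V_L\leq C.
\]
As $T_L$ is $1$-Lipschitz, we deduce
\begin{equation}\label{oscillation}
\sup_{L\geq1}\limsup_{n\to\infty}\norm{T_L(\rho_n)-T_L(\rho)}{L^{\gamma+1}(Q_T)}\leq C.
\end{equation}
By (F3) and (F2), the pair $(\rho,u)$ satisfies \eqref{renormalized}, and $\rho\in C([0,T];L^1)$ with $\rho(0)=\rho_0$.

Let $\Lambda_L(z)=z\int_1^zT_L(y)y^{-2}dy$. Then $z\Lambda_L'-\Lambda_L=T_L$, $\Lambda_L(z)=z\log z$ for $z\leq L$, and $\Lambda_L$ is affine for $z\geq3L$. By \eqref{CH a} and \eqref{renormalized}, we may renormalize with $\Lambda_L(z+\varepsilon)$ and let $\varepsilon\to0$. This gives
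\[
\int\Lambda_L(\rho(t))-\int\Lambda_L(\rho_0)=-\int_0^t\!\!\int T_L(\rho)\dv u,
\]
and the same identity holds for $(\rho_n,u_n)$. We subtract the two identities and use the strong convergence of $\rho_n(0)$. For almost every $t$, we get
\begin{equation}\label{entropy}
\begin{split}
\int\big(\overline{\Lambda_L}-\Lambda_L(\rho)\big)(t)&=\int_0^t\!\!\int\big(T_L(\rho)\dv u-\overline{T_L\dv u}\big)\\
&\leq\int_0^t\!\!\int\big(T_L(\rho)-\overline{T_L}\big)\dv u,
\end{split}
\end{equation}
where the inequality follows from \eqref{effective flux} and \eqref{covariance}. As $L\to\infty$, the function $T_L(\rho)-\overline{T_L}$ tends to zero in $L^1(Q_T)$. It is bounded in $L^{\gamma+1}(Q_T)$ by \eqref{oscillation}, so it tends to zero in $L^2(Q_T)$. Thus \eqref{entropy} yields
\[
\int\Big(\int_0^\infty y\log y\,dY(y)-\rho\log\rho\Big)\leq0\quad\text{for almost every } t.
\]
By strict convexity, $Y$ is the Dirac mass at $\rho$. Hence $\rho_n\to\rho$ in $L^1(Q_T)$ and almost everywhere, $\rho>0$ almost everywhere, and $\overline{p}=p(\rho)$. In particular, \eqref{limit momentum} is \eqref{CH b}.

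\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The induction equation.} We now know that $\sigma_nB_n\to B/\rho$ almost everywhere. By \eqref{B over rho} and Vitali's theorem, this convergence is strong in $L^2(Q_T)$. Since $J_n\rightharpoonup J$ and $u_n\rightharpoonup u$ in $L^2(Q_T)$,
\[
J_n\times\sigma_nB_n\rightharpoonup\frac{J\times B}{\rho},\qquad u_n\times B_n\rightharpoonup u\times B\qquad\text{in } L^1(Q_T).
\]
For a smooth test field $\Phi$, we have $S_{N_n}\Phi\to\Phi$ in $C^1$. Therefore \eqref{AP c} converges to \eqref{CH c}. The bound on the energy and the stated integrability of $\rho$ follow from \eqref{stability assumptions} and \eqref{pressure estimate} by lower semicontinuity.
\end{proof}

%%%%%%%%%%%
\subsection{Proof of Theorem \ref{Theorem 1.1}}
%%%%%%%%%%%
For $\delta>0$ and $N<\infty$, \eqref{AP} is the barotropic Navier--Stokes system with an artificial pressure, coupled to an ordinary differential equation. It is solved by the first two levels of the construction in \cite{FNP}.

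\begin{proposition}\label{prop2}\upshape
Let $0<\delta\leq1/4$, $N<\infty$ and $F=0$. Let $(\rho_0,m_0,B_0)$ be smooth, with $\rho_0>0$, $B_0=S_NB_0$ and $\dv B_0=0$. Then \eqref{AP} has a global weak solution with these data which satisfies \eqref{energy inequality}, with $P_\delta$ in place of $P$.
\end{proposition}

\begin{proof}
We use the scheme of \cite[Sections 2 and 3]{FNP}, with $\cA$ in place of the Bogovskii operator. If $d=2$, all functions are taken independent of $x_3$. Our system has three additional terms: the pressure $\pi(\rho)=-a_*(\rho+\delta)^{-k}$, the force $J\times B$, and the equation \eqref{AP c}. We check them at each stage. Note that $\pi$ is bounded, Lipschitz and increasing on $[0,\infty)$.

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The Galerkin system.} For $\varepsilon>0$ and $j\in\mathbb{N}$, we look for $u=S_ju$ solving \eqref{AP c} and
\begin{align*}
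&\partial_t\rho+\dv(\rho u)=\varepsilon\Delta\rho,\\
&S_j\big[\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p_\delta(\rho)+\varepsilon(\nabla\rho\cdot\nabla)u-\cL u-J\times B\big]=0.
\end{align*}
Given $u$, the first equation has a positive solution $\rho[u]$, which depends on $u$ in a locally Lipschitz way. Then \eqref{AP c} is an ordinary differential equation for $B$. Its right-hand side is a polynomial in $(B,u)$, with coefficients that are Lipschitz functions of $\rho\in L^1$, $\rho\geq0$. Thus $B[u]$ is also locally Lipschitz, and the contraction argument of \cite{FNP} gives a local solution.

We test the momentum equation with $u$ and \eqref{AP c} with $B=S_NB$. Using $(u\times B)\cdot J=-(J\times B)\cdot u$ and $(J\times B)\cdot J=0$, we obtain
\begin{equation}\label{Galerkin energy}
\frac{d}{dt}\cE+\cD+\varepsilon\int\frac{p_\delta'(\rho)}{\rho}|\nabla\rho|^2=0.
\end{equation}
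The contributions of $\pi$ and $B$ to this identity are nonnegative. So the solution is global, and all the energy bounds used in \cite{FNP} hold.

By \eqref{Galerkin energy} and \eqref{AP c}, $B$ is bounded in $H^1(0,T)$ with values in a fixed finite dimensional space, uniformly in $j$ and $\varepsilon$. Along a subsequence, $B$ and $J\times B$ therefore converge uniformly on $Q_T$ in each of the two limits below.

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The limit $j\to\infty$.} For fixed $\varepsilon$, the density and its gradient converge strongly in $L^2(Q_T)$, and the fluid terms converge as in \cite[Section 2]{FNP}. The functions $\pi(\rho)$ and $(\rho+\delta)^{-1}$ converge boundedly and almost everywhere. Hence the three additional terms pass to the limit.

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The limit $\varepsilon\to0$.} Testing the momentum equation with $\psi\cA\rho$ gives a bound for $\rho$ in $L^{\Gamma+1}(Q_T)$, as in \cite[Section 3]{FNP}. The two new integrands, $\psi\,\pi(\rho)(\rho-\langle\rho\rangle)$ and $\psi(J\times B)\cdot\cA\rho$, are bounded in $L^1(Q_T)$.

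The same test function gives the effective flux identity. Here the term containing $J\times B$ converges to its counterpart in the limit equation, because $J\times B$ converges uniformly. Thus
\[
\nu\int\big(\overline{\rho\dv u}-\rho\dv u\big)=\int\big(\overline{\rho\,p_\delta(\rho)}-\rho\,\overline{p_\delta(\rho)}\big)\geq0,
\]
where the sign comes from the monotonicity of $p_\delta$. The limit density belongs to $L^2(Q_T)$, so it satisfies \eqref{renormalized} by \cite{DiPerna Lions}. Comparing the equations for $\rho\log\rho$ before and after the limit, we find $\int(\overline{\rho\log\rho}-\rho\log\rho)(t)\leq0$. Hence the density converges strongly. This identifies the limits of $p_\delta(\rho)$ and $(\rho+\delta)^{-1}$.

The energy inequality follows from \eqref{Galerkin energy} by lower semicontinuity. A diagonal argument in $T$ completes the proof.
\end{proof}

We now take the data of Theorem \ref{Theorem 1.1}. Let $\rho_{0,n}$ and $m_{0,n}$ be the convolutions of $\rho_0$ and $m_0$ with a nonnegative mollifier at scale $1/n$, and let $B_{0,n}=S_nB_0$. Then $\rho_{0,n}$ is smooth and positive. We choose $N_n=n$ and $0<\delta_n\to0$ so small that $\delta_n\int\rho_{0,n}^\Gamma\to0$. The function $(\rho,m)\mapsto|m|^2/(2\rho)+P(\rho)$ is convex. By Jensen's inequality and \eqref{K bounds}, the initial energies satisfy
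\[
\limsup_{n\to\infty}\cE_n(0)\leq\cE_0.
\]
The solutions given by Proposition \ref{prop2} therefore satisfy \eqref{stability assumptions} for every $T$. Proposition \ref{prop1} and a diagonal argument produce a global weak solution of \eqref{CH} with the stated integrability. It takes the prescribed data by \eqref{weak limits}.

It remains to prove \eqref{energy inequality}. We multiply the approximate energy inequality by a nonnegative $\psi\in C_c^\infty(0,\infty)$ and integrate in time. The kinetic energy converges by Proposition \ref{prop1}. Since $\rho_n\to\rho>0$ almost everywhere, we have $P_{\delta_n}(\rho_n)\to P(\rho)$ almost everywhere, and Fatou's lemma applies. The magnetic energy and the dissipation are weakly lower semicontinuous. As $\psi$ is arbitrary, \eqref{energy inequality} follows. \qed

%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem 1.3}}
%%%%%%%%%%%
It is enough to treat $d=2$, since the solutions can be extended to $\T^3$ independently of $x_3$. If $a_*>0$, we choose $\alpha$ and $q$ with
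\[
\alpha>\frac12,\qquad q>1,\qquad \alpha kq<1,
\]
which is possible because $k<2$. If $a_*=0$, we take $\alpha=1$ and any $q\in(1,\infty)$. Fix a nonzero $\varphi\in C_c^\infty(-1,1)$ with $\varphi\geq0$, and define
\[
\sigma_n(x_1)=1+n^\alpha\varphi(nx_1)\quad(|x_1|\leq\pi),\qquad \rho_n=\frac{1}{\sigma_n},\qquad u_n=0,\qquad B_n=(0,0,b_n).
\]

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The solutions.} For such fields,
\[
J_n=(\partial_2b_n,-\partial_1b_n,0),\qquad J_n\times B_n=-\tfrac12\nabla b_n^2.
\]
Hence \eqref{CH c} reduces to the scalar equation
\begin{equation}\label{Burgers}
\partial_tb_n-\eta\Delta b_n=\frac h2\,\sigma_n'(x_1)\,\partial_2(b_n^2).
\end{equation}
We prescribe $b_n(0)=2+\sin x_2$. For each $n$, \eqref{Burgers} is a viscous Burgers equation with a smooth coefficient. It has a global smooth solution, and $1\leq b_n\leq3$ by the maximum principle. Since $\sigma_n'$ does not depend on $x_2$,
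\begin{equation}\label{b energy}
\frac12\norm{b_n(t)}{L^2}^2+\eta\int_0^t\norm{\nabla b_n}{L^2}^2\,d\tau=\frac12\norm{b_n(0)}{L^2}^2.
\end{equation}
Equation \eqref{CH a} is trivially satisfied, and \eqref{CH b} holds with
\[
F_n=\Big(p(\rho_n)+\frac12b_n^2\Big)I.
\]
As $\rho_n$ is constant in time, \eqref{b energy} is the energy equality in (1).

\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{Convergence.} We have $0<\rho_n\leq1$, and $\rho_n=1$ for $|x_1|\geq1/n$. If $a_*>0$, we also have
\[
\int_{|x_1|\leq1/n}\rho_n^{-kq}\,dx\leq Cn^{\alpha kq-1}\to0.
\]
Thus $\rho_n\to1$, $p(\rho_n)\to p(1)$ and $P(\rho_n)\to P(1)$ in $L^q$. This proves (2).

In the region $|x_1|>1/n$, the function $b_n$ is a bounded solution of the heat equation with fixed smooth initial data. By interior estimates, a subsequence converges uniformly on $[0,T]\times\{|x_1|\geq\varepsilon\}$ for every $\varepsilon>0$. Since $1\leq b_n\leq3$, it follows that $b_n\to b$ in $C([0,T];L^\ell)$ for every $\ell<\infty$. This proves (3) and the convergence of $F_n$ in $L^q$, and so completes the proof of (1). By \eqref{b energy}, we also have $b_n^2\rightharpoonup b^2$ in $L^2_TH^1$.

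\vspace{1ex}
\noindent
$\blacktriangleright$ \emph{The condition left by the layer.} For $\chi=\chi(t,x_2)\in C_c^\infty((0,T)\times\T)$, let
\[
W_n(x_1)=\int_0^T\!\!\int_{\T}b_n^2\,\partial_2\chi\,dx_2\,dt,
\]
and define $W$ in the same way from $b$. Then $W_n\rightharpoonup W$ in $H^1(\T)$, and therefore $W_n\to W$ uniformly. We test \eqref{Burgers} with $\zeta_n\chi$, where $\zeta_n(x_1)=n^{-1/2}\varphi'(nx_1)$. This gives
\[
\frac h2\,n^{\alpha-\frac12}\int_{-\pi}^{\pi}n\,\varphi'(nx_1)^2\,W_n(x_1)\,dx_1=\iint b_n\zeta_n\,\partial_t\chi-\eta\iint\nabla b_n\cdot\nabla(\zeta_n\chi).
\]
The sequence $\zeta_n$ is bounded in $H^1(\T)$, so the right-hand side is bounded by \eqref{b energy}. The integral on the left converges to $\norm{\varphi'}{L^2}^2W(0)$. Since $\alpha>1/2$, we must have $W(0)=0$. As $\chi$ is arbitrary, the trace of $b^2$ on $\{x_1=0\}$ satisfies
\begin{equation}\label{blocking}
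\partial_2\big(b^2|_{x_1=0}\big)=0\quad\text{in } (0,T)\times\T.
\end{equation}
Since $b\geq1$ and $J^1=\partial_2b$, this says that no current crosses the line $x_1=0$.

Suppose now that $(1,0,B)$, with $B=(0,0,b)$, satisfies \eqref{CH c}. For $\rho=1$ the Hall term is the curl of a gradient, so $b$ solves the heat equation on the whole torus. Hence
\[
b(t,x)=2+e^{-\eta t}\sin x_2,
\]
which contradicts \eqref{blocking}. This proves (4) and completes the proof of Theorem \ref{Theorem 1.3}. \qed

\end{document}
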